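\documentclass{llncs}
\usepackage{amsmath,amsfonts}

\begin{document}

\title{Approximating Node-Weighted Survivable Networks within a Constant in Planar and Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study the element-connectivity version of the {\sf Node-Weighted Survivable Network} ({\sf NW-SN}) problem.
The input is a graph with costs on its nodes and edges, a set $R$ of terminals, and requirements $\{r_{uv}:u,v \in R\}$.
The goal is a cheapest subgraph in which all $u,v \in R$ are joined by $r_{uv}$ paths that share no edge and no non-terminal node.
Let $k$ be the largest requirement.
For planar graphs, and for graphs that exclude a fixed minor, the best known ratio was $O(k)$ \cite{CEV}.
We remove the dependence on $k$. Our ratio is $O(h\sqrt{\log h})$ in $K_h$-minor-free graphs, and $4$ in planar graphs.
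Both algorithms are deterministic, and both ratios hold against the cut-LP.
The first builds on the fractional bead solutions of Cohen and Nutov \cite{CN}.
The second follows from the fact that, in the planar case, every non-zero extreme point of the cut-LP has an entry of value at least $1/4$.
\end{abstract}

\section{Introduction}

\subsection{Problems considered}

The switches of a network, like its links, cost money and may fail.
We want a cheap network that keeps its users connected after a prescribed number of such failures.
Graphs in this paper are undirected and may have parallel edges.

\begin{definition}
Let $G=(V,E)$ be a graph, let $R \subseteq V$ be a set of {\em terminals}, and let $Q \subseteq V \setminus R$ be a set of {\em unreliable} nodes.
Given integer requirements $r=\{r_{uv}:u,v \in R\}$, a subgraph of $G$ is {\em $(r,Q)$-connected} if it contains $R$, and any distinct $u,v \in R$ are joined in it by $r_{uv}$ paths, no two of which share an edge or a node of $Q$.
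\end{definition}

\begin{center}
\fbox{\begin{minipage}{0.96\textwidth}
{\sf Node-Weighted Survivable Network} ({\sf NW-SN}) \\
{\em Instance:} A graph $G=(V,E)$ with non-negative costs on $V \cup E$, terminals $R \subseteq V$, a set $Q \subseteq V \setminus R$, and requirements $r$. \\
{\em Objective:} Find an $(r,Q)$-connected subgraph whose nodes and edges have the least total cost.
\end{minipage}}
\end{center}

Our subject is {\sf Element-Connectivity NW-SN}, the case $Q=V \setminus R$ in which every non-terminal may fail.
The case $Q=\emptyset$ is the edge-connectivity version.
For $r_{uv} \in \{0,1\}$ both become {\sf Node-Weighted Steiner Forest}.
We write $k=\max r_{uv}$, which is part of the input, and ${\sf opt}$ for the optimal cost.
We assume that the instance is feasible. Since every solution contains $R$, we also assume that terminals have cost $0$.

\subsection{Previous work and our results}

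When only edges have costs, the ratio does not depend on $k$.
Jain \cite{Jain} obtained ratio $2$ for edge-connectivity by iterative rounding, and Fleischer, Jain, and Williamson \cite{FJW} extended this to element-connectivity.

Node costs make the problem {\sf Set-Cover} hard already for $k=1$, where Klein and Ravi \cite{KR} gave ratio $O(\log |R|)$.
For larger $k$, Nutov \cite{N10,N12} gave ratio $O(k \log |V|)$.
Demaine, Hajiaghayi, and Klein \cite{DHK} showed that for $k=1$ the logarithm disappears in graphs that exclude a fixed minor.
Their ratio $6$ for planar graphs was lowered to $3$ in \cite{Mol} and to $2.4$ in \cite{BY}.

The work closest to ours is by Chekuri, Ene, and Vakilian \cite{CEV}.
They gave ratio $O(k)$ for edge- and element-connectivity in graphs that exclude a fixed minor.
Their algorithm raises the connectivity by one in each of $k$ rounds, and pays $O({\sf opt})$ per round.
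To our knowledge it has been open whether the factor $k$ can be removed, even in planar graphs.
We show that for element-connectivity it can.

Fix $h \geq 4$, and let $\gamma \geq 1$ be such that every simple $K_h$-minor-free graph with $p$ nodes has at most $\gamma p$ edges.
One can take $\gamma=O(h\sqrt{\log h})$ \cite{Kos,Tho}.

\begin{theorem} \label{t:minor}
{\sf Element-Connectivity NW-SN} in $K_h$-minor-free graphs has a deterministic polynomial time algorithm with ratio $18\gamma+12$, for arbitrary requirements.
\end{theorem}

Our starting point is an idea of Cohen and Nutov \cite{CN}, who studied the placement of Steiner points in a normed space for $k \leq 2$.
There, the degree of a Steiner point can be bounded by a constant $\Delta$.
They exchange each Steiner tree for a cycle of capacity $1/2$ around it (the cycle itself goes back to \cite{KKS}).
This gives a fractional solution made of {\em beads}, that is, of Steiner points of degree $2$, and loses a factor of $\Delta/2$.
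Beads behave like edges, so iterative rounding applies.
A related reduction gives ratio $O(\Delta)$ for hypergraphs whose hyperedges have size at most $\Delta$; see \cite{ZNI,CR}.

In a minor-free graph the degrees are small only on average, and all the cost may lie on nodes of large degree.
We therefore let the linear program decide where to make the exchange.
Each node is offered both whole and in the form of beads, and the beads are sold at a discount.
An optimal solution then uses a node whole only if that node touches many disjoint tight sets.
Such nodes are too rare in a minor-free graph to spoil the counting argument of iterative rounding.

In planar graphs the same count succeeds without beads and gives a much smaller constant.

\begin{theorem} \label{t:planar}
{\sf Element-Connectivity NW-SN} in planar graphs has a deterministic polynomial time algorithm with ratio $4$, for arbitrary requirements.
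\end{theorem}

The model of \cite{CEV} also allows reliable non-terminals of positive cost, as in the edge-connectivity version.
For these we do {\em not} remove the factor $k$.
Our proofs give the same ratios as above if all nodes of $V \setminus (R \cup Q)$ have cost $0$, and $k$ times these ratios in general.
In particular, the planar edge-connectivity version has ratio $4k$.

There is also a consequence for node-connectivity, where the paths must be internally disjoint.
Chuzhoy and Khanna \cite{CK} gave a randomized reduction from this problem to $O(k^3 \log |R|)$ element-connectivity instances on the same graph.
Every solution of the original instance is feasible for each of them, and with high probability any union of solutions to all of them is feasible for the original instance.
Theorem~\ref{t:minor} thus saves a factor of $k$ over what \cite{CEV} yields.

\begin{corollary}
In graphs that exclude a fixed minor, the node-connectivity version of {\sf NW-SN} has a randomized algorithm with ratio $O(k^3 \log |R|)$.
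\end{corollary}

Section~\ref{s:minor} proves Theorem~\ref{t:minor} and Section~\ref{s:planar} proves Theorem~\ref{t:planar}.
Two structural statements are deferred to Sections \ref{s:laminar} and \ref{s:sparse}.

\section{Proof of Theorem~\ref{t:minor}} \label{s:minor}

We treat edges and non-terminal nodes alike, as hyperedges.

\begin{definition}
A set $a$ {\em crosses} a set $S$ if $a$ has a node in $S$ and a node outside $S$.
For a family $J$ of sets, $\delta_J(S)$ is the subfamily of those that cross $S$.
The {\em incidence graph} of a hypergraph $(U,{\cal E})$ has node set $U \cup \{w_e:e \in {\cal E}\}$, and an edge $w_ev$ for every $e \in {\cal E}$ and $v \in e$.
\end{definition}

For a vector $z$ we write $z(J)=\sum_{a \in J}z_a$.
Let $f(S)=\max\{r_{uv}:u \in S,\ v \notin S\}$, where the maximum of the empty set is $0$.

\begin{center}
\fbox{\begin{minipage}{0.96\textwidth}
{\sf Hypergraph Survivable Network} ({\sf Hypergraph SN}) \\
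{\em Instance:} A hypergraph $(U,{\cal E})$ with costs $c_e \geq 0$ and integer capacities $b_e \geq 1$, and requirements $r$ on pairs of nodes. \\
{\em Objective:} Find a cheapest $J \subseteq {\cal E}$ such that $b(\delta_J(S)) \geq f(S)$ for all $S \subseteq U$.
\end{minipage}}
\end{center}

The following reduction is standard; see \cite{ZNI,CR}.

\begin{lemma} \label{l:reduction}
An {\sf NW-SN} instance on $G$ is equivalent to a {\sf Hypergraph SN} instance whose incidence graph is a subdivision of $G$.
Each node of $V \setminus (R \cup Q)$ gives a hyperedge of capacity $k$, and all other hyperedges have capacity $1$.
\end{lemma}
\begin{proof}
Delete loops and isolated non-terminals.
For an edge $a$ and an endnode $v$ of $a$, let $(a,v)$ be $v$ itself if $v \in R$, and a new node otherwise.
Let $U$ consist of $R$ and the new nodes.
An edge $a=vv'$ gives the hyperedge $\{(a,v),(a,v')\}$.
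A non-terminal $v$ gives the hyperedge $\{(a,v):a \mbox{ is incident to } v\}$.
Costs are inherited.
By the max-flow min-cut theorem, $J$ is feasible exactly when any $u,v \in R$ are joined in the incidence graph by $r_{uv}$ paths that pass through $w_e$ at most $b_e$ times for $e \in J$, and never for $e \notin J$.
These correspond to the required paths in $G$.
\qed
\end{proof}

The cut-LP of {\sf Hypergraph SN} is
$$
\tau^*=\min\Big\{\sum_{e \in {\cal E}}c_ex_e \ : \ x(\delta_{\cal E}(S)) \geq f(S) \ \ \forall S \subseteq U, \ \ 0 \leq x \leq b\Big\} \ .
$$
Setting $x_e=b_e$ on an optimal solution shows that $\tau^* \leq {\sf opt}$ if every hyperedge of positive cost has capacity $1$.
For all instances given by Lemma~\ref{l:reduction} it shows that $\tau^* \leq k \cdot {\sf opt}$.
Subdividing edges preserves planarity, and for $h \geq 4$ it creates no $K_h$-minor.
So it suffices to find a solution of cost at most $(18\gamma+12)\tau^*$ when the incidence graph $B$ is $K_h$-minor-free.

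For the rest of this section we add each node $w_e$ to $U$ and to the hyperedge $e$.
Thus $U$ is the node set of $B$, and $e$ consists of $w_e$ and its neighbors in $B$.
Since $w_e$ has no requirements and lies in no other hyperedge, the feasible solutions and $\tau^*$ do not change.
The edges of $B$ at $w_e$ are the {\em spokes} of $e$, and $Y_e$ denotes the set of these spokes.
We view a spoke as a two-element subset of $e$.

A bead of $e$ is a passage through $w_e$ along two spokes.
The cycle of capacity $1/2$ in \cite{CN}, drawn through $p$ neighbors of $w_e$, puts one unit on each of $p$ spokes.
Our variables are the spokes rather than the beads, because several beads of one hyperedge could cross each other and create new minors.

Let $D=3\gamma+2$.
For a set $I \subseteq {\cal E}$ of hyperedges already bought, let $F={\cal E} \setminus I$ and $Y=\bigcup_{e \in F}Y_e$.
The program ${\rm LP}(I)$ is
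$$
\begin{array}{lll}
\min & \displaystyle \sum_{e \in F}c_e\big(x_e+y(Y_e)/D\big) & \\[2mm]
\mbox{s.t.} \ \ & x(\delta_F(S))+y(\delta_Y(S)) \geq f(S)-b(\delta_I(S)) \ \ \ \ & \forall S \subseteq U \\
 & x_e+y(Y_e) \leq b_e & \forall e \in F \\
 & x,y \geq 0 \ . &
\end{array}
$$
Its value is at most $\tau^*$, as we may take $y=0$.
The cut constraints can be separated by maximum flow computations, so the ellipsoid method finds an optimal extreme point in polynomial time.
In Section~\ref{s:extreme} we establish the following property.

\begin{theorem} \label{t:extreme}
Suppose that $I$ is not feasible and contains all hyperedges of cost $0$.
Then for every optimal extreme point $(x,y)$ of ${\rm LP}(I)$ there is $e \in F$ with $x_e+y(Y_e)/D \geq 1/(6D)$.
\end{theorem}

\begin{center}
\fbox{\begin{minipage}{0.96\textwidth}
{\bf Discounted Beads Algorithm} \\
{\em Initialization:} $I \gets \{e \in {\cal E}:c_e=0\}$. \\
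{\em While} $I$ is not feasible do: \\
\hphantom{\em While} - Compute an optimal extreme point $(x,y)$ of ${\rm LP}(I)$. \\
\hphantom{\em While} - Add to $I$ a hyperedge $e$ with $x_e+y(Y_e)/D \geq 1/(6D)$. \\
{\em Return} $I$.
\end{minipage}}
\end{center}

There are at most $|{\cal E}|$ iterations. Consider one that adds $e$.
The variables of $e$ contribute nothing to a cut that $e$ does not cross, and at most $b_e$ to a cut that it crosses.
Deleting them therefore leaves a feasible solution of ${\rm LP}(I \cup \{e\})$.
So the LP value drops by at least $c_e/(6D)$, and the output costs at most $6D\tau^*=(18\gamma+12)\tau^*$.
This gives Theorem~\ref{t:minor}.

\subsection{Proof of Theorem~\ref{t:extreme}} \label{s:extreme}

Two sets {\em overlap} if they intersect and neither contains the other.
A family is {\em laminar} if no two of its members overlap.
The {\em leaves} of a laminar family are its minimal members, and the {\em children} of a set are the maximal members properly contained in it.

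The two {\em uncrossings} of a pair $(S,T)$ are the pairs $(S \cap T,S \cup T)$ and $(S \setminus T,T \setminus S)$.
We use two standard facts; see \cite{Jain,ZNI}.
\begin{itemize}
\item[(U1)] At least one uncrossing $(S',T')$ satisfies $f(S')+f(T') \geq f(S)+f(T)$.
\item[(U2)] For either uncrossing $(S',T')$, any set crosses at most as many of $S',T'$ as of $S,T$.
\end{itemize}

\begin{definition}
A {\em system} consists of two families $I,P$ of non-empty subsets of $U$, called {\em links}, and a value $z_a>0$ for each link $a$.
The values on $I$ are integers, and $z(\delta_{I \cup P}(S)) \geq f(S)$ for all $S \subseteq U$.
A set $S$ is {\em tight} if equality holds.
It is {\em connected} if the links contained in $S$ form a connected hypergraph on $S$.
Let $\chi(S) \in \mathbb{R}^P$ be the characteristic vector of $\delta_P(S)$.
The system is {\em basic} if $P \neq \emptyset$ and the vectors $\chi(S)$ of the tight sets span $\mathbb{R}^P$.
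\end{definition}

Distinct links are allowed to be equal as sets.
The next two theorems are proved in Sections \ref{s:laminar} and \ref{s:sparse}.

\begin{theorem} \label{t:laminar}
Let ${\cal L}_0$ be a laminar family of tight sets in a basic system.
Then there is a laminar family ${\cal L}$ of connected tight sets such that:
\begin{itemize}
\item[{\em (i)}] $|{\cal L}| \geq |P|$, and $\chi(S) \neq 0$ for all $S \in {\cal L}$.
\item[{\em (ii)}] If $C$ is the only child of $S \in {\cal L}$, then $\chi(C) \neq \chi(S)$.
\item[{\em (iii)}] Every $S \in {\cal L}_0$ with $\chi(S) \neq 0$ contains some $C \in {\cal L}$ with $\chi(C)=\chi(S)$.
\end{itemize}
\end{theorem}

\begin{theorem} \label{t:sparse}
Let $B$ be $K_h$-minor-free, and let ${\cal L}$ be a laminar family with $\ell$ leaves whose members induce connected subgraphs of $B$.
Let $Z$ be a set of nodes such that, for each $w \in Z$, the closed neighborhood of $w$ meets $p_w$ pairwise disjoint members of ${\cal L}$.
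Then $\sum_{w \in Z}(p_w-1) \leq 2\gamma(\ell+|Z|)$.
\end{theorem}

We count with fractional tokens as in \cite{NRS}, but scale them by an integer $\beta \geq 1$ and allow negative amounts.
Let ${\cal L}$ be as in Theorem~\ref{t:laminar}, and add $U$ as a root; note that $U \notin {\cal L}$ by (i).
For $a \in P$, let ${\rm top}(a)$ be the smallest member of ${\cal L} \cup \{U\}$ that contains $a$.
For $S \in {\cal L} \cup \{U\}$, let $m_S(a)$ be the number of children of $S$ that $a$ crosses.
The link $a$ {\em gives} to $S$ the amount
$$
\varphi_a(S)=\left\{\begin{array}{ll}
\beta z_a(1-m_S(a)) \ \ & \mbox{if } a \mbox{ crosses } S, \\
1-\beta z_a m_S(a) & \mbox{if } S={\rm top}(a), \\
0 & \mbox{otherwise.}
\end{array}\right.
$$
Let $\varphi(S)=\sum_{a \in P}\varphi_a(S)$.

\begin{lemma} \label{l:tokens}
Every $\varphi(S)$ is an integer, and $\sum_{S \in {\cal L} \cup \{U\}}\varphi(S)=|P|$.
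If $z_a<1/\beta$ for all $a \in P$, then $\varphi(S) \geq \beta$ for every leaf $S$, and $\varphi(S) \geq 1$ for every $S \in {\cal L}$ with exactly one child.
\end{lemma}
\begin{proof}
A link that crosses a child of $S$ either crosses $S$ or has top $S$.
So if $t(S)$ is the number of links in $P$ with top $S$, then
$$
\varphi(S)=t(S)+\beta\Big(z(\delta_P(S))-\sum_{C \text{ child of } S}z(\delta_P(C))\Big) \ .
$$
For a tight set $S$, including $S=U$, the value $z(\delta_P(S))=f(S)-z(\delta_I(S))$ is an integer.
Hence $\varphi(S)$ is an integer.
When we sum over $S$, the terms in parentheses cancel and the numbers $t(S)$ add up to $|P|$.

For a leaf $S$, the integer $z(\delta_P(S))$ is positive by (i), so $\varphi(S) \geq \beta$.
If $C$ is the only child of $S \in {\cal L}$, then $m_S(a) \leq 1$ for all $a$, so no link gives a negative amount.
By (ii), some link in $P$ crosses exactly one of $S,C$.
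It gives $\beta z_a>0$ or $1-\beta z_a>0$, so $\varphi(S) \geq 1$.
\qed
\end{proof}

Now suppose that Theorem~\ref{t:extreme} fails for $(x,y)$. Then
\begin{equation} \label{e:small}
x_e<\frac{1}{6D}<\frac{1}{18\gamma} \quad \mbox{and} \quad y(Y_e)<\frac{1}{6} \qquad \mbox{for all } e \in F \ .
\end{equation}
In particular, no constraint $x_e+y(Y_e) \leq b_e$ holds with equality.
Call $e \in F$ a {\em hub} if $x_e>0$.
Let $P$ consist of the hubs and of the spokes $s$ with $y_s>0$, with their LP values, and give each $e \in I$ the value $b_e$.
This is a system, and $P \neq \emptyset$ because $I$ is not feasible.
The system is basic. Otherwise we could add to $(x,y)$, and subtract from it, a small non-zero vector in $\mathbb{R}^P$ orthogonal to $\chi(S)$ for all tight $S$, and remain feasible.

The next lemma is the bead exchange in dual form: a hub that touches few disjoint tight sets would be cheaper as beads.

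\begin{lemma} \label{l:beads}
There is a laminar family ${\cal L}_0$ of tight sets such that every hub crosses at least $D-1$ pairwise disjoint members of ${\cal L}_0$.
\end{lemma}
\begin{proof}
The constraints $x_e+y(Y_e) \leq b_e$ are slack, so $(x,y)$ stays optimal when they are dropped.
A set and its complement give the same cut constraint, so we keep only the sets that avoid one fixed node.
The dual program has a variable $\pi_S \geq 0$ for each such set, and maximizes $\sum_S \pi_S\,(f(S)-b(\delta_I(S)))$.
Write $\pi[a]$ for the sum of $\pi_S$ over the sets $S$ that $a$ crosses. The dual constraints are
$$
\pi[e] \leq c_e \quad \mbox{and} \quad \pi[s] \leq c_e/D \qquad \mbox{for all } e \in F \mbox{ and } s \in Y_e \ .
$$

Take an optimal $\pi$ that minimizes $\sum_S \pi_S|S||U \setminus S|$, and let ${\cal L}_0$ be its support.
Suppose that $S,T \in {\cal L}_0$ overlap.
Move a small amount from $S,T$ to the two sets of the uncrossing given by (U1).
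By (U1) and (U2), $\pi$ remains feasible and optimal.
The sum we minimized decreases, since $S \cap T$, $S \setminus T$, $T \setminus S$, and $U \setminus (S \cup T)$ are all non-empty.
Hence ${\cal L}_0$ is laminar.
By complementary slackness its members are tight, and $\pi[e]=c_e>0$ for every hub $e$.

Fix a hub $e$. Let $S_1,\ldots,S_p$ be the minimal sets among the members of ${\cal L}_0$ that $e$ crosses; they are pairwise disjoint.
Choose $v_i \in e \cap S_i$ for each $i$.
The members that contain $v_1$ and are crossed by $e$ form a chain. Choose $v_0 \in e$ outside the largest of them.
Every member crossed by $e$ now contains one of $v_1,\ldots,v_p$, and misses $v_0$ or $v_1$.
The nodes $v_0,\ldots,v_p$ lie on a star of at most $p+1$ spokes of $e$, and one of these spokes must cross that member.
Therefore $c_e=\pi[e] \leq (p+1)c_e/D$, which gives $p \geq D-1$.
\qed
\end{proof}

Apply Theorem~\ref{t:laminar} to this family ${\cal L}_0$.
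Let the resulting family ${\cal L}$ have $\ell$ leaves, and $n_1$ members with exactly one child.
At most $\ell-1$ members have two or more children, so
\begin{equation} \label{e:upper}
|P| \leq |{\cal L}| \leq 2\ell+n_1-1 \ .
\end{equation}

For a hub $e$, let $p_e$ be the number of minimal sets among the members of ${\cal L}$ that $e$ crosses.
Lemma~\ref{l:beads} and property (iii) give $p_e-1 \geq D-2=3\gamma$.
Every link induces a connected subgraph of $B$, and hence so does every member of ${\cal L}$.
We may thus apply Theorem~\ref{t:sparse} to $Z=\{w_e:e \mbox{ is a hub}\}$.
Since $2\gamma|Z| \leq \frac{2}{3}\sum_e(p_e-1)$, we obtain
\begin{equation} \label{e:hubs}
\sum_{e \text{ hub}}(p_e-1) \leq 6\gamma\ell \ .
\end{equation}

Take $\beta=3$. Lemma~\ref{l:tokens} applies by (\ref{e:small}), and it remains to bound the negative amounts.
A spoke $s$ gives none. Indeed, $m_S(s) \leq 1$ if $s$ crosses $S$, while $m_S(s) \leq 2$ and $y_s<1/6$ in all cases.
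A hub $e$ gives to any $S$ at least
$$
-3x_e \max\{m_S(e)-1,0\} \ \geq \ -\frac{1}{6\gamma}\max\{m_S(e)-1,0\} \ .
$$
The members crossed by $e$, together with ${\rm top}(e)$, form a rooted tree with $p_e$ leaves, in which $S$ has $m_S(e)$ children.
Hence $\sum_S \max\{m_S(e)-1,0\}=p_e-1$.
By (\ref{e:hubs}), the root and the members with two or more children receive at least $-\ell$ in total.
Lemma~\ref{l:tokens} now yields
$$
|P| \geq 3\ell+n_1-\ell=2\ell+n_1 \ .
$$
This contradicts (\ref{e:upper}) and proves Theorem~\ref{t:extreme}.

\section{Proof of Theorem~\ref{t:planar}} \label{s:planar}

We return to the hypergraph of Lemma~\ref{l:reduction}, without the added nodes $w_e$ and without spokes.
For $I \subseteq {\cal E}$ and $F={\cal E} \setminus I$, consider the polytope
$$
\Pi(I)=\{x \in \mathbb{R}^F \ : \ x(\delta_F(S)) \geq f(S)-b(\delta_I(S)) \ \ \forall S \subseteq U, \ \ 0 \leq x \leq b\} \ .
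$$

\begin{theorem} \label{t:quarter}
If the incidence graph is planar, then every non-zero extreme point of $\Pi(I)$ has an entry of value at least $1/4$.
\end{theorem}

Start with $I=\emptyset$. While $I$ is not feasible, compute a cheapest extreme point $x$ of $\Pi(I)$ and add to $I$ a hyperedge $e$ with $x_e \geq 1/4$.
Each step lowers the LP value by at least $c_e/4$, so the output costs at most $4\tau^*$.
Thus Theorem~\ref{t:quarter} implies Theorem~\ref{t:planar}.

To prove Theorem~\ref{t:quarter} we need to make both sides of a tight cut connected.
The {\em components} of a set $S$ are those of the hypergraph formed on $S$ by the links contained in $S$.

\begin{lemma} \label{l:component}
In any system, a tight set $S$ with $\chi(S) \neq 0$ has a component $K(S)$ that is tight and is crossed by exactly the same links as $S$.
\end{lemma}
\begin{proof}
Since $f(S)>0$, there are $u \in S$ and $v \notin S$ with $r_{uv}=f(S)$.
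Let $K$ be the component of $S$ that contains $u$.
A link that crosses $K$ is not contained in $S$, so it crosses $S$. Therefore
$$
f(S) \leq f(K) \leq z(\delta_{I \cup P}(K)) \leq z(\delta_{I \cup P}(S))=f(S) \ .
$$
Equality holds throughout. All values are positive, so the two sets are crossed by the same links.
\qed
\end{proof}

Suppose that $x$ is a non-zero extreme point of $\Pi(I)$ whose largest entry is $\alpha<1/4$.
Let $P$ be the support of $x$.
As in Section~\ref{s:extreme}, the values $x$ on $P$ and $b$ on $I$ form a basic system.
Let ${\cal L}$ be given by Theorem~\ref{t:laminar} with ${\cal L}_0=\emptyset$, and define $\varphi$ with $\beta=2$.
Let $q(S)$ be the number of children of $S$.

Contracting sets and applying Euler's formula is the tool of \cite{DHK,Mol}.
We use it at every member of ${\cal L}$, and we also contract the far side of the cut.

\begin{lemma} \label{l:euler}
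If $S \in {\cal L} \cup \{U\}$ has $q \geq 1$ children, then $\varphi(S) \geq -4\alpha(q-1)$.
\end{lemma}
\begin{proof}
Let ${\cal K}$ consist of the children of $S$ and, if $S \neq U$, of the set $K(U \setminus S)$.
The latter exists by Lemma~\ref{l:component}, since $U \setminus S$ is tight and is crossed by the same links as $S$.
The members of ${\cal K}$ are connected and pairwise disjoint, and $|{\cal K}| \leq q+1$.

Call $e \in P$ {\em relevant} if it crosses $S$ or has top $S$; the other hyperedges give nothing to $S$.
A relevant hyperedge $e$ is not contained in any member of ${\cal K}$. Let $d(e)$ be the number of members that it meets.
If $e$ crosses $S$, then it also crosses $K(U \setminus S)$, so $d(e)=m_S(e)+1$ and $\varphi_e(S)=-2x_e(d(e)-2)$.
If $e$ has top $S$, then $d(e)=m_S(e)$ and $\varphi_e(S)=(1-4x_e)-2x_e(d(e)-2)$.
Let $N$ be the set of relevant hyperedges with $d(e) \geq 3$.
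Those outside $N$ give non-negative amounts, so
$$
\varphi(S) \geq -2\alpha\sum_{e \in N}(d(e)-2) \ .
$$

If $N=\emptyset$ we are done.
Otherwise, in the incidence graph, contract each $K \in {\cal K}$ together with the nodes $w_a$ of the links $a \subseteq K$.
Keep the contracted nodes and the nodes $w_e$ for $e \in N$, with one edge for each adjacent pair of the two kinds.
This is a simple bipartite planar graph on at least three nodes, so $\sum_{e \in N}d(e) \leq 2(|{\cal K}|+|N|)-4$.
Hence $\sum_{e \in N}(d(e)-2) \leq 2|{\cal K}|-4 \leq 2(q-1)$.
\qed
\end{proof}

We claim that $\varphi(S) \geq 2-q(S)$ for every $S \in {\cal L}$.
For $q(S) \leq 1$ this is Lemma~\ref{l:tokens}.
For $q(S) \geq 2$, Lemma~\ref{l:euler} and $\alpha<1/4$ give $\varphi(S)>1-q(S)$, and $\varphi(S)$ is an integer.
For the root, Lemma~\ref{l:euler} gives $\varphi(U) \geq 1-q(U)$.
Every member of ${\cal L}$ is a child of exactly one set, so
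$$
|P|=\sum_{S \in {\cal L} \cup \{U\}}\varphi(S) \geq 2|{\cal L}|+1-|{\cal L}|=|{\cal L}|+1 \ .
$$
This contradicts $|{\cal L}| \geq |P|$, and Theorem~\ref{t:quarter} follows.

\section{Proof of Theorem~\ref{t:laminar}} \label{s:laminar}

The first step is the uncrossing argument of Jain \cite{Jain}.

\begin{lemma} \label{l:span}
If ${\cal M}$ is a maximal laminar family of tight sets in a basic system, then the vectors $\chi(S)$, $S \in {\cal M}$, span $\mathbb{R}^P$.
\end{lemma}
\begin{proof}
Suppose not. Among the tight sets whose vector lies outside the span, let $S$ overlap the fewest members of ${\cal M}$.
By maximality, $S$ overlaps some $T \in {\cal M}$.
Let $(S',T')$ be the uncrossing given by (U1), and write $\delta=\delta_{I \cup P}$. By (U2),
$$
f(S)+f(T) \leq f(S')+f(T') \leq z(\delta(S'))+z(\delta(T')) \leq z(\delta(S))+z(\delta(T)) \ .
$$
The first and last expressions are equal, so $S'$ and $T'$ are tight.
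Since $z>0$, (U2) holds with equality for every link, and thus $\chi(S)+\chi(T)=\chi(S')+\chi(T')$.

A member of ${\cal M}$ is disjoint from $T$, contained in $T$, or contains $T$.
In each case, if it overlaps $S'$ or $T'$ then it overlaps $S$.
Also, $T$ overlaps neither $S'$ nor $T'$.
So each of $S',T'$ overlaps fewer members than $S$ does, and $\chi(S'),\chi(T')$ lie in the span.
But then so does $\chi(S)$, a contradiction.
\qed
\end{proof}

Extend ${\cal L}_0$ to a maximal laminar family ${\cal M}$ of tight sets.
Using Lemma~\ref{l:component}, let
$$
{\cal L}=\{K(S):S \in {\cal M},\ \chi(S) \neq 0\} \ .
$$
This family is laminar.
If $S,T \in {\cal M}$ are disjoint, then so are $K(S)$ and $K(T)$.
If $S \subseteq T$, then $K(S)$ lies within one component of $T$, so it is contained in $K(T)$ or is disjoint from it.

The members of ${\cal L}$ are connected and tight, and $\chi(K(S))=\chi(S)$.
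Hence their vectors are non-zero and span $\mathbb{R}^P$, which gives (i), and (iii) holds as well.
Finally, while some $S \in {\cal L}$ has an only child $C$ with $\chi(C)=\chi(S)$, delete $S$.
This does not change the span, and $C$ takes over the role of $S$ in (iii).
When no such $S$ remains, (ii) holds. This proves Theorem~\ref{t:laminar}.

\section{Proof of Theorem~\ref{t:sparse}} \label{s:sparse}

Nested sets cannot all be contracted to different nodes, so we first replace ${\cal L}$ by $\ell$ disjoint sets.

\begin{lemma} \label{l:territories}
There are $\ell$ pairwise disjoint node sets, called {\em territories}, such that each induces a connected subgraph of $B$, their union contains every member of ${\cal L}$, and no territory meets two disjoint members of ${\cal L}$.
\end{lemma}
\begin{proof}
Each leaf starts a territory of its own.
Process the other members $S$ from the bottom up.
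While $S$ has an unassigned node, the connectivity of $S$ gives an unassigned node of $S$ adjacent to an assigned node of $S$. Add the former to the territory of the latter.
Territories stay connected.
By induction, each node of a member $S$ lies in a territory that was started by a leaf contained in $S$.
Disjoint members have no leaf in common, so they meet different territories.
\qed
\end{proof}

For $w \in Z$, let $n(w)$ be the number of territories that contain a neighbor of $w$ but not $w$ itself.
By Lemma~\ref{l:territories}, the closed neighborhood of $w$ meets at least $p_w$ territories, so $n(w) \geq p_w-1$.

A node of $Z$ may be needed to hold its own territory together.
We get around this by sampling, in the manner of Clarkson and Shor \cite{CS}.
Color each territory, and each node outside all territories, red or blue, independently and with equal probability.
Contract every red territory and keep the blue nodes of $Z$.
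Join each such node by one edge to every red territory adjacent to it, and delete everything else.

The result is a simple minor of $B$, so it has at most $\gamma$ times as many edges as nodes.
Its expected number of nodes is $(\ell+|Z|)/2$, and its expected number of edges is $\sum_{w \in Z}n(w)/4$.
Therefore
$$
\sum_{w \in Z}(p_w-1) \leq \sum_{w \in Z}n(w) \leq 2\gamma(\ell+|Z|) \ ,
$$
which is the statement of Theorem~\ref{t:sparse}.

\section{Conclusions}

We have shown that the ratio for {\sf Element-Connectivity NW-SN} need not depend on the requirements when the graph excludes a fixed minor.
The previous ratio $O(k)$ becomes $4$ in planar graphs and $O(h\sqrt{\log h})$ in $K_h$-minor-free graphs.
The same ratios hold for {\sf Hypergraph SN} with unit capacities when the incidence graph lies in these classes.

Three questions remain.
The integrality gap of the cut-LP in the planar case lies between $2$, which is approached on cycles, and $4$; we do not know its value.
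We also do not know whether the dependence on $h$ can be made logarithmic.
Finally, when reliable non-terminals have positive cost our ratio is still linear in $k$, and we leave open whether this is necessary.

\end{document}
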